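# Higher-order gravity in five dimensions: can the extra dimension stay small?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vacuum five-dimensional $f(R)$ gravity has been proposed as a geometrical source of four-dimensional matter and dark energy, with power law solutions independent of the fifth coordinate as examples. We first find all regular power law solutions of the $R^n$ model, allowing dependence on that coordinate. We then drop the power law ansatz and consider any Lagrangian with $f'>0$ and $Rf'\ge f$, with arbitrary dependence on a compact fifth coordinate. We prove that the circumference of the extra dimension is unbounded in every spatially flat, expanding solution whose scale factor grows faster than $t^{(3+2\sqrt6)/15}\approx t^{0.527}$. The exponent is sharp. In this setting neither a lasting matter era nor lasting acceleration can be induced with a small extra dimension.

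## 1 Introduction

Cosmological data require a matter-dominated era followed by accelerated expansion, and the nature of both dark components is unknown. Fourth order gravity and Induced Matter Theory [2] both try to obtain such sources from geometry.

Troisi [1] combined the two approaches. He reduced vacuum 5-D $f(R)$ gravity to 4-D Einstein equations with geometrical sources. For $f=f_0R^n$ he found three power law families obeying the cylinder condition, that is, independent of the fifth coordinate $y$. He left the $y$-dependent power laws open. He also observed that in his expanding, accelerating solutions the extra dimension grows with the scale factor, which raises the question whether another Lagrangian or a nontrivial profile in $y$ could prevent this.

Other reductions of 5-D $f(R)$ gravity are studied in [3]. Exact solutions depending on $t$ and $y$ are known in Einstein gravity, both in vacuum [4] and with an exponential scalar potential [5]. The latter theory is conformal to $R^n$ gravity, so individual solutions below may be transforms of known ones. Our claim for them is that the list is complete.

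Obstructions to static extra dimensions appear in [6,7], and the homogeneous case during matter domination is treated in [8]. Wesley and Steinhardt [9] limited accelerated expansion in dynamical compactifications, under a restriction on the metric that was examined in [10]. Further theorems on acceleration and horizons are in [11]. Closest to our setting, the authors of [12] evolved scalar domain walls on a circle and found that the circle expands when the potential is non-negative. In four dimensions, limits on geometrical dark matter were recently obtained in [13].

Theorem 1 solves the classification problem left open in [1]. Theorem 2, our main result, answers the question about the extra dimension. It is nonperturbative, places no restriction on the $y$-dependence or on the shape of the non-negative potential, covers decelerating expansion, and has an optimal threshold. We know of no earlier theorem with these properties.

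Section 2 sets up the field equations. Section 3 treats power laws, Section 4 treats a compact fifth dimension, and Section 5 concludes.

## 2 The 5-D $f(R)$ model and its reduction

We use signature $(-,+,+,+,\varepsilon)$ with $\varepsilon=\pm1$, and write $F=f'(R)>0$, $\psi=\ln F$ and $U=RF-f$. All fields are smooth. The vacuum equations are

$$E_{AB}:=R_{AB}-\frac{\nabla_A\nabla_BF}{F}=\Big(\frac{f}{2F}-\frac{\Box F}{F}\Big)g_{AB}.\tag{1}$$

Conversely, suppose a pair $(g,F)$ makes $E_{AB}$ pure trace, and define $f$ as a spacetime function by (1). Multiplying (1) by $F$ and taking the divergence gives, by the Bianchi identity,

$$df=F\,dR,\qquad dU=R\,dF.\tag{2}$$

Wherever $dR\ne0$, the pair therefore solves an $f(R)$ theory.

As in [1], we take spatially flat slices:

$$dS^2=-N^2dt^2+a^2d\mathbf x^2+\varepsilon\Phi^2dy^2,\tag{3}$$

with $N,a,\Phi$ functions of $(t,y)$. On a slice $y=\text{const}$, the induced tensors of [1] add up to the Einstein tensor of the slice. An expansion $a\propto t^\alpha$ in proper time corresponds to a total barotropic factor $w=-1+2/(3\alpha)$.

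For $\tilde g=F^{2/3}g$, Eq. (1) takes the standard Einstein frame form [14]

$$\tilde R_{AB}=\tfrac43\partial_A\psi\,\partial_B\psi+\frac{U}{3F}\,g_{AB}.$$

Put $b=N/a$, $J=\Phi/a$ and $r=aF^{1/3}$. Then $\tilde g=r^2(\hat g+d\mathbf x^2)$, where $\hat g=-b^2dt^2+\varepsilon J^2dy^2$. Let $K$, $D$ and $\Delta$ be the Gauss curvature, connection and wave operator of $\hat g$. We have

$$\widetilde{\rm Ric}=K\hat g+3rD^2(1/r)-\frac{\Delta r^3}{3r^3}(\hat g+d\mathbf x^2),$$

so the field equations become

$$K\hat g+3rD^2(1/r)=\tfrac43\,d\psi\otimes d\psi,\tag{4}$$

$$\Delta r^3=-a^5U.\tag{5}$$

Equation (4) alone says that $E_{AB}$ is pure trace.

## 3 Power law solutions of $R^n$ gravity

### 3.1 Field equations

Let $f=f_0|R|^n$ with $n\ne0,1$, and put $m=2-2n$. The ansatz of [1] is

$$N=N_0y^\delta,\qquad a=A_0t^\alpha y^\beta,\qquad \Phi=\Phi_0t^\gamma y^{s-1}.\tag{6}$$

We call a solution *regular* if $R\neq0$, so that $F$ is finite and nonzero. Define

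$$X=\frac1{N_0^2t^2y^{2\delta}},\qquad Y=\frac{\varepsilon}{\Phi_0^2t^{2\gamma}y^{2s}}.$$

For a monomial $F\propto t^\lambda y^\mu$, set

$$p=3\alpha+\gamma+\lambda-1,\qquad S=3\alpha(\alpha-1)+\gamma(\gamma-1)+\lambda(\lambda-1),$$

$$q=3\beta+\delta+\mu-s,\qquad T=3\beta(\beta-s)+\delta(\delta-s)+\mu(\mu-s).$$

The warped product curvature formulas give

$$\begin{aligned}E^t_t&=SX-\delta qY,& E^x_x&=\alpha pX-\beta qY,\\ E^y_y&=\gamma pX-TY,& \Box F/F&=-\lambda pX+\mu qY.\end{aligned}\tag{7}$$

The equation $E_{ty}=0$ reads

$$3(\alpha\beta-\alpha\delta-\beta\gamma)+\lambda\mu-\lambda\delta-\mu\gamma=0.\tag{8}$$

The scalar curvature is $R=R_1X-R_2Y$, with

$$R_1=S+(3\alpha+\gamma-\lambda)p,\qquad R_2=T+(3\beta+\delta-\mu)q.\tag{9}$$

These two coefficients do not depend on $\lambda$ or $\mu$.

### 3.2 The complete list

Write $\mathcal K(u,v)=3u^2+3(1+m)uv+mv^2$. Its discriminant $9m^2+6m+9$ is positive, so $\mathcal K=0$ always has two real branches.

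**Theorem 1.** *The regular solutions of the form (6) are exactly the following.*

**A.** *$n\notin\{\frac12,\frac{13}{10},\frac52\}$ and $\alpha=\gamma=m(m-1)/(m+3)$, with either*
- *(A0) $\beta=\delta=0$, or*
- *(A1) $\mathcal K(\beta,\delta)=0$ and $s=3\beta+(1+m)\delta$.*

**B.** *$n\ne\frac{13}{10}$, $\beta=\delta\ne0$ and $(m+3)\beta=m(m-1)s$, with either*
- *(B0) $\alpha=\gamma=0$, or*
- *(B1) $\mathcal K(\alpha,\gamma)=0$ and $3\alpha+(1+m)\gamma=1$.*

**C.** *$\gamma=1$, $s=\delta$ and, with $k=\varepsilon N_0^2/\Phi_0^2$ and $c_n=(2n+1)(3-2n)/3$,*

$$k(\beta-\delta)^2=c_n,\qquad \alpha=1+k\delta(\beta-\delta),\qquad k\delta^2\ne1 .$$

*Proof.* Suppose first that $Y/X$ is not constant. For monomial $F$, the diagonal equations split into

$$S=\alpha p=\gamma p,\qquad T=\beta q=\delta q,\tag{10}$$

$$2n(\alpha-\lambda)p=R_1,\qquad 2n(\beta-\mu)q=R_2.\tag{11}$$

If $R_1\ne0$, then (9) and (10) force $p\ne0$, and hence

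$$\alpha=\gamma,\qquad \lambda(\lambda-1)=\alpha(\lambda+3),\qquad R_1=(5\alpha-\lambda)p=4\alpha(5\alpha-2).\tag{12}$$

Similarly, $R_2\neq0$ forces $q\neq0$ and

$$\beta=\delta,\qquad \mu(\mu-s)=\beta(\mu+3s),\qquad R_2=(5\beta-\mu)q=4\beta(5\beta-2s).\tag{13}$$

*Case 1: $R_1R_2\ne0$.* Here $F$ is not a monomial, and

$$\frac{\nabla\nabla F}{F}=(n-1)\frac{\nabla\nabla R}{R}+(n-1)(n-2)\frac{\nabla R\,\nabla R}{R^2}.$$

The quantities $(E^t_t-E^x_x)/X$ and $(E^y_y-E^x_x)/X$ are rational in $Y/X$. They vanish on an interval, hence identically, so their double poles at $R=0$ must be absent. At $R=0$,

$$t\partial_tR=2(\gamma-1)R_1X,\qquad y\partial_yR=2(s-\delta)R_1X.$$

These do not both vanish, since $Y/X$ is not constant. Therefore $n=2$.

Now $F\propto R_1X-R_2Y$, and $FE^A_B$ is linear in $F$. In the trace-free equations, the $X^2$ terms give $\alpha=\gamma$, as in (12). The $Y^2$ terms give (13) with $\mu=-2s$, so $\beta=\delta$ and $6s^2=\beta s$. The $XY$ term of $F(E^x_x-E^y_y)$ gives $T=\beta q$ with $\mu=-2\beta$, so $6\beta^2=\beta s$. Hence $\beta=s=0$ and $R_2=0$, a contradiction.

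*Case 2: $R_1\ne0=R_2$.* Here $\lambda=m$ and $\mu=m\delta$. Equation (12) gives $(m+3)\alpha=m(m-1)$, which excludes $m=-3$. The condition $R_1\neq0$ excludes $m=1$ and $m=-3/5$. Equation (8) and the first equation of (11) then hold identically.

If $q\ne0$, Eqs. (10) and (11) give $\beta=\delta=m\delta$, which is (A0). If $q=0$, they reduce to $T=0$, which is (A1).

*Case 3: $R_1=0\ne R_2$.* Here $\lambda=m\gamma$, $\mu=ms$ and $\beta=\delta$. The second equation of (11) becomes $(m+3)\beta=m(m-1)s$, which implies (8) and $T=\beta q$. The condition $R_2\ne0$ means $\beta\ne0$ and $m\ne-3/5$. In particular $m\neq1$.

If $p\ne0$, then $\alpha=\gamma=m\gamma$, which is (B0). If $p=0$, then $S=0$, which is (B1).

*Case 4: $Y/X$ constant.* Now $\gamma=1$, $s=\delta$, $Y=kX$, $\lambda=m$ and $\mu=m\delta$. Put $u=\alpha-1$ and $v=\beta-\delta$. Equation (8) and the conditions $E^t_t=E^y_y=E^x_x$ become

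$$uv=c_n\delta,\qquad u^2+kv^2=c_n(1+k\delta^2),\qquad (3u+3+m)(u-k\delta v)=0.$$

The first two imply $(u-k\delta v)(\delta u-v)=0$.

If $u\ne k\delta v$, then $v=\delta u$. The first two equations give $u^2=c_n$, and the third gives $u=-1-m/3$. These are compatible only for $m=0$, which is excluded.

Hence $u=k\delta v$, and the system reduces to $kv^2=c_n$. The curvature is

$$R=12(\alpha^2-k\beta^2)X=16n(n-1)(1-k\delta^2)X,$$

so regularity means $k\delta^2\ne1$. Finally, by (2), the function $f$ defined by (1) differs from $f_0|R|^n$ by a constant. Both are multiples of the nonconstant function $X^n$, so that constant vanishes.

In each case we have imposed all the field equations, so the listed conditions are also sufficient. ∎

### 3.3 The induced 4-D cosmologies

The third cylinder family of [1] is (A0). The other two obey $3\alpha+\gamma=1-m$ and $3\alpha^2+\gamma^2=1-m^2$, like the 4-D Kasner-type solutions of [15]. By (9) they have $R\equiv0$, so $F$ is zero or infinite on them and they are not regular.

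Family (A1) induces the same expansion as (A0) in a $y$-dependent bulk. Family (B1) has $R_1=0$. Viewed as a quadratic equation for $\gamma$, this has real roots only if $15\alpha^2-6\alpha-1\le0$, and so

$$\alpha\le\alpha_*:=\frac{3+2\sqrt6}{15}\approx0.527 .$$

Family C extends the Ponce de Leon metrics [4] to $n\neq1$. For $-\frac12<n<\frac32$ its extra dimension is spacelike, and it realizes every $\alpha$ with $(\alpha-1)^2\ne c_n$. For $1<n<\frac32$ and $1<\alpha<1+\sqrt{c_n}$ it accelerates, with $R>0$ and $f''>0$. No regular cylinder power law accelerates for these $n$.

Every solution in the list with $\alpha>\alpha_*$ has $\gamma=\alpha$ or $\gamma=1$, so its extra dimension grows. We now show that, for a compact fifth dimension, the same threshold applies without any power law ansatz.

## 4 A compact fifth dimension and a general Lagrangian

### 4.1 Field equations in areal time

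Let $\varepsilon=1$ and $y\in\mathbb R/\mathbb Z$. We make two assumptions.

**(H1)** The solution is expanding, in the sense that $r^3=Fa^3$ has timelike gradient and increases to the future. We use $\tau=\ln r\in[0,\tau_1)$ as time, with $\tau_1\le\infty$, and keep $y$ constant along the normals to the slices.

**(H2)** $U=Rf'-f\ge0$ on the solution.

The first is the usual areal gauge for toroidal symmetry; see [16] for its 4-D theory. The second says that the scalaron potential is non-negative. It holds for every convex $f$ with $f(0)\le0$.

Define

$$A=\frac{a_\tau}{a},\qquad j=\frac{J_\tau}{J},\qquad P=\tfrac23\psi_\tau=2(1-A),\qquad Q=\frac{2b}{3J}\psi_y .$$

In an orthonormal frame of $\hat g$, the $00$, $01$ and $11$ components of $rD^2(1/r)$ are $b^{-2}(1+b_\tau/b,\ b_y/J,\ j)$. Those of $\frac43d\psi\otimes d\psi$ are $3b^{-2}(P^2,PQ,Q^2)$. Also,

$$K=\frac{\partial_\tau(J_\tau/b)-\partial_y(b_y/J)}{bJ},\qquad \Delta r^3=-\frac{3r^3}{b^2}\Big(3+j-\frac{b_\tau}{b}\Big).$$

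Equation (4) is therefore equivalent to

$$\partial_\tau\ln(rbJ)=P^2+Q^2,\tag{14}$$

$$b_y=JPQ,\tag{15}$$

$$\partial_\tau\Big(\frac{r^3jJ}{b}\Big)=r^3\partial_y\Big(\frac{b_y}{J}\Big)+\frac{3r^3JQ^2}{b},\tag{16}$$

and (5) becomes

$$j+2=\tfrac12(P^2+Q^2)+\frac{N^2U}{6F}\ \ge\ |PQ|.\tag{17}$$

Equation (14) is the familiar null focusing law. Integrating (16) around the circle will give a time-dependent analogue of the sum rules of [17].

### 4.2 Growth of the extra dimension

Subscripts $\pm$ denote the maximum and minimum over $y$ at fixed $\tau$. We write

$$H=\frac AN,\qquad \mathcal L=\oint\Phi\,dy,\qquad L=\oint J\,dy,\qquad \ell=\oint\frac{\Phi}{N}\,dy .$$

Here $H$ is the Hubble rate of the normal observers and $\mathcal L$ is the physical circumference. The quantity $L$ is the comoving circumference, and $\ell$ is the circumference in units of the expansion time of $r$. Note that $\mathcal L\ge a_-L$. Put

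$$\chi_*=1/\alpha_*=2\sqrt6-3 .$$

**Theorem 2.** *Assume (H1), (H2) and*

$$H\ge c\,a^{-\chi}\quad\text{for some constants } c>0,\ 0\le\chi<\chi_* .\tag{18}$$

*Then the following hold, with $C$ independent of $\tau$.*

*(a) If $a_-\to\infty$ as $\tau\to\tau_1$, then $\mathcal L/a_-^{\nu}$ is unbounded for every $\nu<2\sqrt3-3\approx0.464$. In particular, $\mathcal L$ is unbounded.*

*(b) At all times, $\mathcal L\ge C^{-1}a_-\exp\big(-2\int_0^\tau\ell\,d\tau'\big)$.*

*(c) If $\int_0^{\tau_1}(a/N)_-\,d\tau<\infty$, then $\mathcal L\ge C^{-1}a_-$.*

For $a\propto t^\alpha$, condition (18) means $\alpha>\alpha_*$, that is, $w<(4\sqrt6-9)/3\approx0.266$. This includes dust and all accelerating power laws, and de Sitter expansion also satisfies (18).

Part (b) applies to finite eras as well. As long as the circle is far below the horizon scale, $\ell$ is tiny and the circle grows essentially at least as fast as $a_-$.

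*Proof.* **Step 1: an inequality for $L$.** Integrating (16) over $y$ shows that $r^3\oint jJ/b\,dy$ is nondecreasing. It is therefore at least $-C_0$ for some $C_0\ge0$. Since $j+2\ge0$,

$$L_\tau+2L=\oint(j+2)J\,dy\ \ge\ b_-\oint\frac{(j+2)J}{b}\,dy\ \ge\ -\frac{C_0b_-}{r^3}+2L\,\frac{b_-}{b_+}.$$

Thus

$$(\ln L)_\tau\ge-C_0\,\mathcal E-2\xi,\qquad \mathcal E=\frac{b_-}{r^3L},\qquad \xi=1-\frac{b_-}{b_+}.\tag{19}$$

**Step 2: $\mathcal E$ is integrable.** Let $I(\tau,y)=\int_0^\tau4(1-A)^2d\tau'$. By (14), $1/J\le Crb\,e^{-I}$. By (18), $A>0$ and $b=A/(aH)\le CAa^{\chi-1}$. The Cauchy–Schwarz inequality gives $1/L\le\oint dy/J$. Hence

$$\mathcal E\le C\oint\frac{b^2e^{-I}}{r^2}\,dy\le C\oint A^2e^{-\Gamma}dy,\qquad \Gamma=2\tau+I-2(\chi-1)\ln a .$$

At fixed $y$,

$$\Gamma_\tau=4A^2-2(3+\chi)A+6\ \ge\ \Big(4-\frac{(3+\chi)^2}{6}\Big)A^2 .$$

The last coefficient is positive because $\chi<\chi_*$. Therefore

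$$\int_0^{\tau_1}\mathcal E\,d\tau\le C\oint\!\int_0^{\tau_1}\Gamma_\tau e^{-\Gamma}\,d\tau\,dy\le C\oint e^{-\Gamma(0,y)}dy<\infty .$$

**Step 3: parts (b) and (c).** By (15) and (17),

$$2(b_+-b_-)\le\oint|b_y|\,dy\le L_\tau+2L .$$

Whenever $L_\tau<0$, this gives $\xi\le L/b_+$. So at all times

$$(\ln L)_\tau\ge-C_0\,\mathcal E-2L/b_+ .$$

Since $L/b_+\le\ell$, integration proves (b).

The same inequality shows that $\ln\min(L,1)$ has derivative at least $-C_0\mathcal E-2/b_+$ almost everywhere. Since $1/b_+=(a/N)_-$, this proves (c).

**Step 4: a bound on $\xi$ in terms of $\mathcal L$.** From $\ln a=\tau-\psi/3$, (15) and (17) we obtain

$$N_y=\Phi Q\,(P-\tfrac12),\qquad \frac{\Phi_\tau}{\Phi}=j+A\ge\tfrac12\big[(P-\tfrac12)^2+Q^2\big]-\tfrac98 .$$

Put $M=\frac12\oint[(P-\frac12)^2+Q^2]\,\Phi\,dy$. Using also $|Q|/2\le Q^2/2+1/8$, we find

$$M\le\mathcal L_\tau+\tfrac98\mathcal L,\qquad 2(N_+-N_-)\le M,\qquad \oint|PQ|\,\Phi\,dy\le2M+\tfrac18\mathcal L .$$

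If $M\le N_+$, then $N_-\ge N_+/2$, and (15) gives

$$\xi\le\ln\frac{b_+}{b_-}\le\frac12\oint\frac{|PQ|\,\Phi}{N}\,dy\le\frac{2M+\mathcal L/8}{N_+}.$$

If $M>N_+$, then $\xi\le1<M/N_+$. In both cases,

$$\xi\le\frac{2\mathcal L_\tau+4\mathcal L}{N_+}.\tag{20}$$

**Step 5: part (a).** Suppose that $\mathcal L\le Ca_-^\nu$, where we may take $\nu\ge0$. Choose $\nu'$ with $\nu<\nu'<2\sqrt3-3$. Since $N\Phi=a^2bJ$, Eq. (14) gives

$$\partial_\tau\ln\big(N\Phi\,a^{-2\nu'}\big)\ge4A^2-2(3+\nu')A+3\ge3-\frac{(3+\nu')^2}{4}=:c_1>0 .$$

Integrating in $\tau$ and then in $y$ yields

$$\frac1{N_+}\le C\,W\mathcal L,\qquad W=a_-^{-2\nu'}e^{-c_1\tau}.$$

By (20),

$$\xi\le CW\big[(\mathcal L^2)_\tau+4\mathcal L^2\big].$$

The function $W$ is locally Lipschitz and decreasing, because $A>0$. Our supposition gives $W\mathcal L^2\le Ce^{-c_1\tau}$ and $\mathcal L^2\le CW^{-\nu/\nu'}$. Integrating by parts,

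$$\int_0^\tau W(\mathcal L^2)_{\tau'}\,d\tau'\le W\mathcal L^2+\int\mathcal L^2\,(-dW)\le C+C\int_0^{W(0)}z^{-\nu/\nu'}dz<\infty,$$

uniformly in $\tau$. Hence $\xi$ is integrable.

By (19) and Step 2, $L$ is bounded below, so $\mathcal L\ge C^{-1}a_-$. This contradicts $\mathcal L\le Ca_-^\nu$, since $\nu<1$ and $a_-\to\infty$. ∎

### 4.3 Sharpness

**Proposition 3.** *There is a Lagrangian with $f'>0$, $f''>0$ and $U>0$ that admits a solution satisfying (H1) and (18) with $\chi=\chi_*$, for which $a\to\infty$ and $\mathcal L\to0$.*

*Proof.* Work at large $\tau$, with no dependence on $y$, and put

$$\eta=e^{-\tau},\qquad j=-\chi_*e^{2\eta},\qquad P=-\sqrt{2(j+2-\eta)},\qquad Q=0 .$$

Define $J$ and $\psi$ by integration, and $b$ by (14). Equation (15) is trivial. Equation (16) holds because

$$\partial_\tau\ln|r^3jJ/b|=3-2\eta+j-(P^2-1-j)=0 .$$

So (4) holds, and (17) gives $U=6F\eta/N^2>0$.

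As $\tau\to\infty$, we have $P\to2-\sqrt6$ and $A\to\sqrt6/2$. Up to factors that are positive and analytic in $\eta$ at $\eta=0$,

$$a\sim e^{\sqrt6\,\tau/2},\qquad N\sim e^{(6-3\sqrt6/2)\tau},\qquad \Phi\sim F\sim e^{(3-3\sqrt6/2)\tau}.$$

Thus $Ha^{\chi_*}$ tends to a positive constant, while $\Phi\to0$.

Moreover $F\to0$ and $U\sim F^\kappa$ with $\kappa>1$. These asymptotics can be differentiated, by analyticity in $\eta$. By (2), $R=dU/dF$ is positive and $dR/dF>0$ at late times. Hence $f=RF-U$ is a function of $R$ with $f'=F$ and $f''>0$. ∎

The linear growth in (b) and (c) is also optimal. Family (A0) with $1<n<\frac52$ and $\alpha_*<\alpha<1$ satisfies all the hypotheses, has integrable $\ell$, and has $\mathcal L\propto a$.

Spatial flatness is needed as well. The product of the Milne universe with a circle has $a=t$ and constant $\Phi$.

### 4.4 Cylinder models

Without $y$-dependence, (H1) and (H2) can be replaced by a condition on the equation of state alone, and the conclusion is stronger. Let a dot denote the proper time derivative, and put $\chi(t)=-\dot H/H^2$.

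**Proposition 4.** *Consider a $y$-independent solution of any $f(R)$ theory, with $F>0$ and $H>0$. Let $\chi_0<\chi_*$.*

*(i) If $a\to\infty$ and $0\le\chi\le\chi_0$ at late times, then $\Phi/a$ tends to a positive constant.*

*(ii) If $a\to0$ in the past and $0\le\chi\le\chi_0$ at early times, then $\Phi/a$ is exactly constant.*

*Proof.* Put $h=\dot\Phi/\Phi$ and $\omega=h+\dot\psi$. The two diagonal components of (4) give

$$F\Phi a^3(H-h)=\text{const},\qquad 2\dot H+\dot\omega-H\omega+h^2+\dot\psi^2=0 .$$

Let $z=\omega/H$ and $\zeta=1-h/H$, and let a prime denote $d/d\ln a$. Then

$$\zeta'=-(z+3-\chi)\zeta,\qquad z'=\chi(z+2)+z-(1-\zeta)^2-(z-1+\zeta)^2 .$$

Fix $\chi_1$ with $\max(\chi_0,1)<\chi_1<\chi_*$. The two squares sum to at least $z^2/2$. So for $z\le\chi_1-3$,

$$z'\le\chi_1\max(z+2,0)+z-\tfrac12z^2\le\tfrac12\big[(\chi_1+3)^2-24\big]<0 .$$

The middle expression decreases quadratically as $z\to-\infty$. A solution entering this region therefore reaches $z=-\infty$ within a uniformly bounded number of e-folds. Hence $z>\chi_1-3$ at late times in case (i), and at sufficiently early times in case (ii). There, $z+3-\chi>\chi_1-\chi_0>0$.

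In case (i), $\zeta$ decays exponentially in $\ln a$. Since $(\ln(\Phi/a))'=-\zeta$, the claim follows.

In case (ii), either $\zeta\equiv0$ or $|\zeta|\to\infty$ in the past. The two squares also sum to at least $z^2/4+(1-\zeta)^2/2$. So the second alternative would give $z'\le-1-z^2/8$ on a half-line in $\ln a$. This is impossible, because $\arctan(z/\sqrt8)$ is bounded. ∎

In particular, any cylinder solution that reproduces the whole dust plus cosmological constant history has $\Phi\propto a$ at all times.

## 5 Conclusions

We have determined all regular power law solutions of the model of [1]. Dependence on the fifth coordinate enlarges the set of induced cosmologies, and permits acceleration for $n$ arbitrarily close to one.

The growth of the extra dimension seen in [1] is not an artifact of the $R^n$ Lagrangian or of the cylinder condition. Under (H1) and (H2), a compact fifth dimension cannot remain bounded while flat three-space keeps expanding faster than $t^{(3+2\sqrt6)/15}$, and this threshold cannot be lowered. The Kaluza radiation solution, with $a\propto t^{1/2}$ and a shrinking circle, lies just below it.

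We do not know whether the exponent $2\sqrt3-3$ in Theorem 2(a) can be raised to one. The theorem does not cover branes, additional bulk fields, negative scalaron potentials, spatial curvature or solutions violating (H1). A geometrical model of the dark sector with a permanently small circle would have to use one of these.

## References

[1] A. Troisi, *Higher-order gravity in higher dimensions: Geometrical origins of four-dimensional cosmology?*, arXiv:1702.07291.

[2] J. M. Overduin, P. S. Wesson, *Kaluza-Klein gravity*, arXiv:gr-qc/9805018.

[3] B. Huang, S. Li, Y. Ma, Phys. Rev. D **81**, 064003 (2010); Y. B. Wu et al., Eur. Phys. J. C **74**, 2791 (2014); J. E. M. Aguilar, Eur. Phys. J. C **75**, 575 (2015).

[4] J. Ponce de Leon, Gen. Rel. Grav. **20**, 539 (1988).

[5] A. Feinstein, K. E. Kunze, M. A. Vázquez-Mozo, arXiv:hep-th/0105182; D. Langlois, M. Rodríguez-Martínez, arXiv:hep-th/0106245; C. Charmousis, arXiv:hep-th/0107126.

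[6] P. Kanti, I. I. Kogan, K. A. Olive, M. Pospelov, arXiv:hep-ph/9912266.

[7] S. M. Carroll, J. Geddes, M. B. Hoffman, R. M. Wald, arXiv:hep-th/0110149.

[8] T. Bringmann, M. Eriksson, arXiv:astro-ph/0308498.

[9] D. H. Wesley, arXiv:0802.2106; P. J. Steinhardt, D. Wesley, Phys. Rev. D **79**, 104026 (2009).

[10] R. Koster, M. Postma, arXiv:1110.1492.

[11] J. G. Russo, P. K. Townsend, arXiv:1811.03660 and arXiv:1904.11967; F. Tonioni, arXiv:2610.22506.

[12] H. Abe et al., *Fate of domain walls in 5D gravitational theory with compact extra dimension*, arXiv:2009.14527.

[13] D. Campanella Galanti, O. F. Piattella, arXiv:2610.30201.

[14] J. D. Barrow, S. Cotsakis, Phys. Lett. B **214**, 515 (1988); K. Maeda, Phys. Rev. D **39**, 3159 (1989).

[15] J. D. Barrow, T. Clifton, Class. Quantum Grav. **23**, L1 (2006).

[16] K. Radermacher, arXiv:1712.01801.

[17] G. Gibbons, R. Kallosh, A. Linde, JHEP **01**, 022 (2001).
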